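\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\nod}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Short Proof of the Nodal Deficiency Theorem for Symmetric Dumbbells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple Neumann eigenvalue of one end of a symmetric dumbbell gives rise to a pair of eigenvalues of the dumbbell. Beck and Lyons proved that, for thin necks and under two non-degeneracy assumptions, both eigenfunctions have at least twice the nodal deficiency of the eigenfunction of the end, with equality when its nodal set has no crossings. We give a short, self-contained proof. Projecting an explicit approximate eigenfunction onto a spectral subspace yields both the order of the two eigenvalues and an $H^1$ estimate for the eigenfunctions. Two elementary inequalities on a fixed domain then convert this estimate into a nodal count.
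\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of counting the nodal domains of Neumann eigenfunctions when two copies of a planar domain are joined by a thin neck. Let $\Omega\subset\R^2$ be a bounded domain and let $u$ be a real eigenfunction,
\[
(\Delta+\lambda)u=0 \ \text{ in }\Omega,\qquad \p_\nu u=0\ \text{ on }\p\Omega .
\]
Write $\nod{u,\Omega}$ for the number of \emph{nodal domains} of $u$, that is, of components of $\{u\neq0\}$. Write $\ind(\lambda,\Omega)$ for the first position at which $\lambda$ occurs in the Neumann spectrum, counted from $1$ with multiplicity. The \emph{nodal deficiency}
\[
\vartheta(u,\Omega)=\ind(\lambda,\Omega)-\nod{u,\Omega}
\]
is nonnegative by Courant's theorem, and $u$ is \emph{Courant sharp} when it vanishes.

Jimbo \cite{J93}, Arrieta \cite{A95} and Gadyl'shin \cite{G05} obtained asymptotics for the Neumann spectrum of a dumbbell as the neck shrinks. Beck, Canzani and Marzuola \cite{BCM24} bounded the Courant sharp eigenvalues of such domains uniformly in the neck width. Building on \cite{A95,BCM24}, Beck and Lyons \cite{BL} compared the nodal deficiency on a symmetric dumbbell with that on one end. Dumbbells with a simple limiting eigenvalue were later treated in \cite{BCM26}, using matched asymptotics together with the techniques of \cite{BL}. Our purpose is to give a simpler proof of the main theorem of \cite{BL}.

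\subsection{The domain and the main result}

The setting is that of \cite{BL}.

\begin{define}[The Dumbbell]
Let $\Omega_L,\Omega_R$ be disjoint bounded planar domains that are mirror images in the line $\{x=\frac12\}$. Their boundaries are smooth apart from finitely many corners, so that $\Omega_0=\Omega_L\cup\Omega_R$ is Lipschitz. Assume that $\p\Omega_L$ contains $\{0\}\times(-\ell,\ell)$ for some $\ell>0$, and put $p_0=(0,0)$, $p_1=(1,0)$. Let $g\in C^1([0,1])$ satisfy $0<g\le1$, $g(x)=g(1-x)$ and $g(0)<\ell$. For $0<\eps\le1$, the neck and its two mouths are
\[
R_\eps=\{0<x<1,\ 0<y<\eps g(x)\},\qquad \Gamma_\eps=\{0,1\}\times(0,\eps g(0)).
\]
We assume that $\Omega_0$ misses $R_1$ and $[0,1]\times\{0\}$, and we set $\Omega_\eps=\Omega_0\cup\Gamma_\eps\cup R_\eps$.
\end{define}

Let $\lambda_1^\eps\le\lambda_2^\eps\le\cdots$ be the Neumann eigenvalues of $\Omega_\eps$, and let $\tau_1<\tau_2<\cdots$ be the Dirichlet eigenvalues of
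\begin{equation}\label{eq:SL}
-(g\xi')'=\tau g\xi\quad\text{on }(0,1).
\end{equation}
Merge the $\tau_j$ with the Neumann eigenvalues of $\Omega_0$ into one list $\lambda_1\le\lambda_2\le\cdots$, keeping multiplicities. Then $\lambda_j^\eps\to\lambda_j$ as $\eps\to0$; see Lemma \ref{lem:conv}.

\begin{assumption}[Non-Degeneracy]\label{ass}
The number $\mu$ is a simple Neumann eigenvalue of $\Omega_L$ and is not one of the $\tau_j$. Its eigenfunction $\phi$ satisfies $\phi(p_0)\ne0$.
\end{assumption}

Exactly two eigenvalues of $\Omega_\eps$ then tend to $\mu$. We will see that one has an eigenfunction $\varphi^{\eps,e}$ that is even about $\{x=\frac12\}$, and the other has an odd eigenfunction $\varphi^{\eps,o}$. We say that the nodal set of $\phi$ has \emph{no crossings} if the zero set of $\phi$ in $\Omega_L$ consists of finitely many smooth embedded curves with pairwise disjoint closures. This is the condition used in \cite{BL}. The curves are allowed to end at corners.

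\begin{theorem}[{\cite[Theorem 1.5]{BL}}]\label{thm:main}
Suppose that Assumption \ref{ass} holds. There is $\eps_0>0$, depending only on $\Omega_0$, $g$ and $(\mu,\phi)$, such that for $0<\eps<\eps_0$,
\[
\vartheta(\varphi^{\eps,e},\Omega_\eps)\ge2\vartheta(\phi,\Omega_L)\qquad\text{and}\qquad
\vartheta(\varphi^{\eps,o},\Omega_\eps)\ge2\vartheta(\phi,\Omega_L).
\]
Both are equalities if the nodal set of $\phi$ has no crossings.
\end{theorem}

In particular, a Courant sharp $\phi$ without crossings produces two Courant sharp eigenfunctions of the dumbbell.

\subsubsection{Comparison with earlier work}
As in \cite{BL}, we compute the index and the nodal count separately, and Sturm theory links the two. Both computations become much shorter.

For the index, \cite{BL} proves separate upper and lower eigenvalue bounds, which rest on a series of estimates from \cite{A95}. We instead show that one explicit function, similar to the test functions of \cite{A95}, solves the eigenvalue equation up to an error $O(\eps^{3/4})$. The classical quasimode argument \cite{VL57} then gives the eigenvalue and the eigenfunction at once. It also improves the remainders $o(\eps)$ in \cite[Theorems 1.8 and 1.11]{BL} to $O(\eps^{3/2})$ under Assumption \ref{ass}.

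For the nodal count, \cite{BL} cuts the dumbbell into five regions. It uses separate Faber--Krahn arguments for the interior, boundary, corners and neck, along with local elliptic estimates and a further argument at the junctions. We stretch the neck to a fixed width. One Sobolev inequality then excludes all small nodal domains, and one slicing inequality determines the sign of the eigenfunction in all regions together.

Excluding small nodal domains is an idea that goes back to Pleijel \cite{P56}. It is used to show that nodal counts do not increase under perturbation in \cite[Section 7]{DGM} and \cite{GH}; see also \cite{MMS}. Stretching a thin domain is standard. So is the slicing inequality, a version of which is applied to the neck in \cite[Lemma 5.4]{BL}.

\subsection{Outline}
Section \ref{sec:limit} introduces the stretching and proves the convergence of the spectrum. Section \ref{sec:order} constructs the two eigenfunctions and finds their indices. Section \ref{sec:nodal} counts their nodal domains and proves Theorem \ref{thm:main}.

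Apart from textbook facts on Sobolev spaces, Sturm's theorems and maximum principles, we use only the regularity of the fixed function $\phi$. It is smooth up to the smooth part of $\p\Omega_L$. It is also continuous on $\overline{\Omega_L}$, because on a bounded planar Lipschitz domain every weak Neumann solution of $-\Delta f=h\in L^2$ is H\"older continuous up to the boundary \cite{N11}.

Throughout, $\eps$ is small, and constants depend only on $\Omega_0$, $g$ and $(\mu,\phi)$ unless otherwise indicated. We write $\norm{\cdot}$ and $\norm{\cdot}_{H^1}$ for the norms of $L^2(\Omega_\eps)$ and $H^1(\Omega_\eps)$. We normalize $\phi(p_0)=1$ and put
\[
m=\ind(\mu,\Omega_L),\qquad \eta=\nod{\phi,\Omega_L},\qquad k=\#\{j:\tau_j<\mu\},\qquad n=2m+k-1 .
\]
Thus $\lambda_j=\mu$ exactly for $j=n$ and $j=n+1$.

\section{The Limiting Spectrum}\label{sec:limit}

In this section, we transfer functions from $\Omega_\eps$ to a fixed domain. Let $G$ be the disjoint union of the Lipschitz sets $\Omega_0$ and $R_1$. For $v\in H^1(\Omega_\eps)$, define $Jv\in H^1(G)$ by $Jv=v$ on $\Omega_0$ and $Jv(x,y)=\eps^{1/2}v(x,\eps y)$ on $R_1$. A change of variables gives
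\begin{equation}\label{eq:J}
\norm{Jv}_{L^2(G)}=\norm{v},\qquad \norm{\nabla Jv}_{L^2(G)}\le\norm{\nabla v},\qquad \norm{\p_yJv}_{L^2(R_1)}\le\eps\norm{\nabla v}.
\end{equation}
H\"older's inequality and the trace embedding $H^1(\Omega_0)\to L^4(\p\Omega_0)$ give
\begin{equation}\label{eq:trace}
\norm{v}_{L^1(\Gamma_\eps)}\le C\eps^{3/4}\norm{v}_{H^1},\qquad \norm{v}_{L^2(\Gamma_\eps)}\le C\eps^{1/4}\norm{v}_{H^1}.
\end{equation}

\begin{lemma}\label{lem:conv}
For every $j$, we have $\lambda_j^\eps\to\lambda_j$ as $\eps\to0$.
\end{lemma}

This is contained in \cite[Theorem 2.2]{A95}. We include the standard argument so that nothing below depends on that paper.

\begin{proof}
The $\lambda_j$ are the min-max values of
\begin{equation}\label{eq:Ray}
\frac{\int_{\Omega_0}|\nabla f|^2+\int_0^1g\,(h')^2}{\int_{\Omega_0}f^2+\int_0^1g\,h^2},\qquad (f,h)\in H^1(\Omega_0)\times H_0^1(0,1).
\end{equation}
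Given $(f,h)$, apply a fixed linear extension operator to get $f\in H^1(\R^2)$, and add $\eps^{-1/2}h(x)$ on the neck. Since $\norm{f}_{H^1(R_\eps)}\to0$, the energy and squared norm of this function on $\Omega_\eps$ tend to the numerator and denominator of \eqref{eq:Ray}. The convergence is uniform on bounded subsets of finite-dimensional spaces, so $\limsup\lambda_j^\eps\le\lambda_j$.

Conversely, apply $J$ to the first $j$ orthonormal eigenfunctions of $\Omega_\eps$. Along a subsequence realizing $\liminf\lambda_j^\eps$, the images converge weakly in $H^1(G)$ and strongly in $L^2(G)$ to an orthonormal family. On $R_1$, the limits are independent of $y$ by \eqref{eq:J}. They vanish at $x=0,1$ by \eqref{eq:trace}, because the trace of $Jv|_{R_1}$ on these two sides has $L^2$ norm $\norm{v}_{L^2(\Gamma_\eps)}$. The limits therefore span a $j$-dimensional space of admissible pairs. On this space, \eqref{eq:Ray} is at most $\liminf\lambda_j^\eps$ by weak lower semicontinuity.
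\end{proof}

\section{The Eigenvalue Branches and Their Order}\label{sec:order}

In this section, we construct the two eigenfunctions and determine their indices. We label them by $i\in\{0,1\}$ instead of by parity, which avoids any distinction between even and odd $k$.

Since $\mu$ is not a Dirichlet eigenvalue, \eqref{eq:SL} with $\tau=\mu$ has a unique solution $\xi_i$ with
\[
\xi_i(0)=1,\qquad \xi_i(1)=(-1)^{k+i}.
\]
By uniqueness, $\xi_i(1-x)=(-1)^{k+i}\xi_i(x)$. The next lemma is the analogue of \cite[Proposition 4.5]{BL}.

\begin{lemma}\label{lem:sturm}
The function $\xi_i$ has exactly $k+i$ zeros, all simple, and $\xi_0'(0)>\xi_1'(0)$.
\end{lemma}

\begin{proof}
Zeros of a nontrivial solution are simple. Let $s$ be the solution with $s(0)=0$ and $s'(0)=1$. By Sturm's oscillation theorem, $s$ has $k$ zeros in $(0,1)$, so $s(1)$ has sign $(-1)^k$. By Sturm's separation theorem, $\xi_i$ has exactly one zero between consecutive zeros of $s$ in $[0,1)$, and at most one after the last. Hence $\xi_i$ has $k$ or $k+1$ zeros, and the sign of $\xi_i(1)$ shows that the number is $k+i$. Finally, comparing boundary values gives $\xi_0-\xi_1=2s/|s(1)|$.
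\end{proof}

Let $X$ be the compact space obtained by attaching the endpoints of $[0,1]$ to $\overline{\Omega_L}$ and $\overline{\Omega_R}$ at $p_0$ and $p_1$. Define a continuous function $\Phi_i$ on $X$ by
\[
\Phi_i=\phi\ \text{ on }\overline{\Omega_L},\qquad \Phi_i=\xi_i\ \text{ on }[0,1],\qquad \Phi_i(x,y)=(-1)^{k+i}\phi(1-x,y)\ \text{ on }\overline{\Omega_R}.
\]
Near $p_0$ and $p_1$ the ends are half-discs, so we can collapse the dumbbell onto $X$ by a continuous map $\pi:\Omega_\eps\to X$. On $R_\eps\cup\Gamma_\eps$, let $\pi(x,y)=x\in[0,1]$. On $\Omega_L$, let
\[
\pi(z)=\beta(|z|/\eps)\,z,\qquad \beta(t)=\min\{1,\max\{0,t-1\}\},
\]
and define $\pi$ symmetrically on $\Omega_R$. Our approximate eigenfunction is
\[
w_i=\Phi_i\circ\pi\in H^1(\Omega_\eps).
\]
It equals $\xi_i(x)$ in the neck. In $\Omega_0$, the difference $w_i-\Phi_i$ is supported in two half-discs of radius $2\eps$, where it is $O(\eps)$ and has bounded gradient. Therefore
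\begin{equation}\label{eq:h}
\norm{w_i-\Phi_i}_{H^1(\Omega_0)}\le C\eps .
\end{equation}

\begin{lemma}\label{lem:quasi}
Let $q(f,v)=\int_{\Omega_\eps}(\nabla f\cdot\nabla v-\mu fv)$. For all $v\in H^1(\Omega_\eps)$,
\[
|q(w_i,v)|\le C\eps^{3/4}\norm{v}_{H^1},\qquad\text{and}\qquad q(w_i,w_i)=-2\eps g(0)\xi_i'(0)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
We drop the index $i$. On $\Omega_0$, the function $\Phi$ is a Neumann eigenfunction with eigenvalue $\mu$, so there we may replace $w$ by $w-\Phi$ in either argument of $q$. By \eqref{eq:h}, the ends contribute $O(\eps)\norm{v}_{H^1}$ to $q(w,v)$ and $O(\eps^2)$ to $q(w,w)$.

The neck contributes to $q(w,w)$ the amount
\[
\eps\int_0^1g\,\big((\xi')^2-\mu\xi^2\big)=\eps\big[g\xi\xi'\big]_0^1=-2\eps g(0)\xi'(0).
\]
For $q(w,v)$, let $\bar v(x)=\int_0^1v(x,\eps g(x)t)\,dt$ be the vertical average of $v$. The chain rule gives
\[
\eps g\,\bar v'=\int_0^{\eps g}\Big(v_x+\frac{yg'}{g}\,v_y\Big)dy,\qquad\text{where }\Big|\frac{yg'}{g}\Big|\le C\eps .
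\]
Hence
\[
\int_{R_\eps}(\xi'v_x-\mu\xi v)=\eps\int_0^1g\,(\xi'\bar v'-\mu\xi\bar v)+O(\eps)\norm{v}_{H^1}
=\big[\eps g\,\xi'\bar v\big]_0^1+O(\eps)\norm{v}_{H^1}.
\]
The boundary term is at most $C\norm{v}_{L^1(\Gamma_\eps)}$, and \eqref{eq:trace} finishes the proof.
\end{proof}

\begin{prop}\label{prop:index}
For small $\eps$ and $i\in\{0,1\}$, the eigenvalue $\lambda^\eps_{n+i}$ is simple. It has an eigenfunction $u_i$ of parity $(-1)^{k+i}$, and
\begin{equation}\label{eq:est}
\norm{w_i-u_i}_{H^1}\le C\eps^{3/4},\qquad \lambda_{n+i}^\eps=\mu-\eps\,\frac{g(0)\xi_i'(0)}{\norm{\phi}_{L^2(\Omega_L)}^2}+O(\eps^{3/2}).
\end{equation}
\end{prop}

Thus $u_0,u_1$ are, up to order and scaling, the functions $\varphi^{\eps,e},\varphi^{\eps,o}$ of Theorem \ref{thm:main}.

\begin{proof}
Let $(\varphi_j)$ be an orthonormal eigenbasis for $\Omega_\eps$, and let $E=\operatorname{span}\{\varphi_n,\varphi_{n+1}\}$. By Lemma \ref{lem:conv}, there is $c>0$ with
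\[
|\lambda_j^\eps-\mu|\ge c\,(1+\lambda_j^\eps)\qquad\text{for all }j\ne n,n+1 .
\]
Let $u_i$ be the orthogonal projection of $w_i$ onto $E$, and write $e=w_i-u_i=\sum_{j\ne n,n+1}c_j\varphi_j$. The function $v=\sum_{j\ne n,n+1}\sgn(\lambda_j^\eps-\mu)c_j\varphi_j$ has the same $H^1$ norm as $e$. By Lemma \ref{lem:quasi},
\[
c\norm{e}_{H^1}^2\le\sum_{j\neq n,n+1}|\lambda_j^\eps-\mu|\,c_j^2=q(w_i,v)\le C\eps^{3/4}\norm{e}_{H^1}.
\]
This proves the first estimate. It also gives $\norm{u_i}^2=\norm{w_i}^2-\norm{e}^2=2\norm{\phi}^2_{L^2(\Omega_L)}+O(\eps)$, so $u_i\ne0$.

The reflection in $\{x=\frac12\}$ preserves the spectral subspace $E$, so $u_i$ has the parity of $w_i$. Hence $u_0$ and $u_1$ span the two parity subspaces of $E$, and each is an eigenfunction. If $\Lambda_i$ is the eigenvalue of $u_i$, then
\[
(\Lambda_i-\mu)\norm{u_i}^2=q(u_i,u_i)=q(w_i,w_i)-q(e,e)=-2\eps g(0)\xi_i'(0)+O(\eps^{3/2}).
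\]
By Lemma \ref{lem:sturm}, $\Lambda_0<\Lambda_1$ for small $\eps$. So $\Lambda_i=\lambda_{n+i}^\eps$, and both eigenvalues are simple.
\end{proof}

\section{Counting the Nodal Domains}\label{sec:nodal}

In this section, we fix $i$ and write $u,w,\Phi,\xi$ for $u_i,w_i,\Phi_i,\xi_i$. We prove the following count.

\begin{prop}\label{prop:nodal}
For small $\eps$, we have $\nod{u,\Omega_\eps}\le 2\eta+k+i-1$, with equality if the nodal set of $\phi$ has no crossings.
\end{prop}

Eigenfunctions are analytic, so their zero sets have measure zero. By the strong maximum principle, they take both signs near each interior zero. We measure subsets of $\Omega_\eps$ by their area after the neck is stretched:
\[
|A|_\eps=|A\cap\Omega_0|+\eps^{-1}|A\cap R_\eps| .
\]

\begin{lemma}\label{lem:area}
There is $c_0>0$ such that, for small $\eps$, every nodal domain $D$ of $u$ satisfies $|D|_\eps\ge c_0$.
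\end{lemma}

\begin{proof}
The function $v=u\mathbf 1_D$ is locally Lipschitz in $\Omega_\eps$ with gradient $\mathbf 1_D\nabla u$, so $v\in H^1(\Omega_\eps)$. Testing the equation for $u$ against $v$ gives $\norm{\nabla v}^2=\lambda^\eps_{n+i}\norm{v}^2\le(\mu+1)\norm{v}^2$. By \eqref{eq:J}, H\"older's inequality and the embedding $H^1(G)\subset L^4(G)$,
\[
\norm{v}=\norm{Jv}_{L^2(G)}\le|D|_\eps^{1/4}\norm{Jv}_{L^4(G)}\le C|D|_\eps^{1/4}\norm{v}_{H^1}\le C|D|_\eps^{1/4}\norm{v}.\qedhere
\]
\end{proof}

The next lemma turns $H^1$ closeness into agreement of signs. The point is that a wrong sign at a single point would persist along a path of definite diameter, and \eqref{eq:est} does not allow this.

\begin{lemma}\label{lem:sign}
Fix $a>0$. For all sufficiently small $\eps$, we have $uw>0$ on $\{|w|\ge a\}$.
\end{lemma}

\begin{proof}
Let $e=w-u$ and $B=\{|e|>a/4\}$. We first show that
\begin{equation}\label{eq:shadow}
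\text{the projections of $B$ onto the two coordinate axes have measure }O(\eps^{1/2}),
\end{equation}
with a constant depending on $a$. For $f\in H^1(\R^2)$, the fundamental theorem of calculus on vertical lines gives
\[
\int_\R\esssup_y f(x,y)^2\,dx\le\int_{\R^2}2|ff_y|\le\norm{f}^2_{H^1(\R^2)},
\]
and likewise with $x$ and $y$ exchanged. Apply this to $H^1(\R^2)$ extensions of $e|_{\Omega_0}$ and of $e(x,\eps y)=\eps^{-1/2}Je$ on $R_1$. By \eqref{eq:J} and \eqref{eq:est}, their squared norms are $O(\eps^{1/2})$. Since $e$ is continuous, Chebyshev's inequality bounds both projections of $B\cap\Omega_0$ and the $x$-projection of $B\cap R_\eps$. The $y$-projection of $R_\eps\cup\Gamma_\eps$ has length at most $\eps$, and the $x$-projection of $\Gamma_\eps$ is two points. This proves \eqref{eq:shadow}.

Next, choose $r>0$ so that the following hold for all small $\eps$.
\begin{enumerate}
\item[(i)] Every disc of radius $r$ meets $\Omega_\eps$ in a set $A$ with $|A|_\eps<c_0$.
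\item[(ii)] The function $w$ varies by at most $a/2$ along every path in $\Omega_\eps$ of diameter at most $2r$.
\end{enumerate}
We can arrange (i) because $|A|_\eps\le4r^2+2r$. We can arrange (ii) because $w$ is continuous and, on each end and on the neck, is within $O(\eps)$ of a fixed uniformly continuous function.

Suppose that $w\ge a$ and $u\le0$ at some point. Then there is a nearby point $z$ with $w(z)>3a/4$ and $u(z)<0$. By (i) and Lemma \ref{lem:area}, the nodal domain of $z$ leaves the disc of radius $r$ about $z$. It therefore contains a path in the closed disc from $z$ to the boundary circle. On this path $u<0$, and $w>a/4$ by (ii), so the path lies in $B$. One of its two projections has length at least $r/2$, which contradicts \eqref{eq:shadow} for small $\eps$. The case $w\le-a$ is symmetric.
\end{proof}

It remains to examine the fixed function $\Phi$. Let $V_1,\dots,V_M$ be the components of $\{\Phi\ne0\}$ in $X$. Since $\Omega_L$ is Lipschitz, every point of $\overline{\Omega_L}$ has arbitrarily small neighborhoods whose intersections with $\Omega_L$ are connected. So $\{\Phi\neq0\}$ has $\eta$ components in each closed end, and it has $k+i+1$ components in $[0,1]$ by Lemma \ref{lem:sturm}. Two identifications occur, at $p_0$ and $p_1$, and therefore
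\begin{equation}\label{eq:M}
M=2\eta+k+i-1 .
\end{equation}

\begin{lemma}\label{lem:sep}
If the nodal set of $\phi$ has no crossings, then for small $a>0$, no component of $\{\Phi>-a\}$ contains two of the sets $V_j$ on which $\Phi>0$. The same holds for $-\Phi$.
\end{lemma}

\begin{proof}
Each nodal curve of $\phi$ borders exactly one positive nodal domain. Indeed, $\phi$ changes sign across the curve, and the domain on the positive side is locally constant along it.

It follows that the positive $V_j$ have disjoint closures. To see this, suppose that $z$ lies in two of the closures. Then $\Phi(z)=0$, and $z\notin[0,1]$ because the zeros of $\xi$ are simple. So $z$ lies in a closed end, say $\overline{\Omega_L}$. Take a small neighborhood of $z$ whose intersection with $\Omega_L$ is connected. This intersection meets both sets, so it contains boundary points of both. These points lie on the unique nodal curve whose closure contains $z$. That curve then borders two positive domains, a contradiction.

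Next, every zero of $\Phi$ other than a corner is a limit of points where $\Phi>0$. On $[0,1]$ this holds because the zeros are simple, and in $\Omega_0$ it holds by the strong maximum principle. At a smooth boundary point it follows from Hopf's lemma and the Neumann condition.

Thus $\{\Phi\ge0\}$ is a finite disjoint union of compact sets, namely the closures of the positive $V_j$ and possibly some corners. Choose disjoint open neighborhoods of these sets. By compactness, they cover $\{\Phi>-a\}$ when $a$ is small. The argument for $-\Phi$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nodal}]
By exhausting each $V_j$, choose connected open sets $U_j\subset X$ with $\overline{U_j}\subset V_j$ as follows. Their union contains $p_0$ and $p_1$, and the area it omits from $\Omega_0$ plus the length it omits from $[0,1]$ is less than $c_0$. Fix $a>0$ with $|\Phi|\ge a$ on every $U_j$.

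For small $\eps$, the set $W_j=\pi^{-1}(U_j)$ consists of $U_j\cap\Omega_0$ and the part of $R_\eps\cup\Gamma_\eps$ above $U_j\cap[0,1]$. It is connected, because deleting the Lipschitz boundary does not disconnect the part of $U_j$ in either end, and the mouths reproduce the attachments at $p_0$ and $p_1$. Since $g\le1$, we also have $|\Omega_\eps\setminus\bigcup_jW_j|_\eps<c_0$.

By Lemma \ref{lem:sign}, each $W_j$ lies in a single nodal domain $D_j$ of $u$, where $u$ has the sign that $\Phi$ has on $V_j$. By Lemma \ref{lem:area}, every nodal domain meets some $W_j$, and so is one of $D_1,\dots,D_M$. With \eqref{eq:M}, this proves the inequality.

If there are no crossings, take $a$ small enough for Lemma \ref{lem:sep} as well. Suppose that $D_j=D_l$ and that $u>0$ there. By Lemma \ref{lem:sign}, $\pi(D_j)$ is a connected subset of $\{\Phi>-a\}$. It meets both $V_j$ and $V_l$, so $j=l$ by Lemma \ref{lem:sep}. Negative domains are treated in the same way. Hence $D_1,\dots,D_M$ are distinct.
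\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:index}, the eigenvalue of $u_i$ has index $n+i=2m+k+i-1$. By Proposition \ref{prop:nodal}, for small $\eps$ and $i\in\{0,1\}$,
\[
\vartheta(u_i,\Omega_\eps)\ge(2m+k+i-1)-(2\eta+k+i-1)=2(m-\eta)=2\vartheta(\phi,\Omega_L),
\]
with equality if the nodal set of $\phi$ has no crossings.
\end{proof}

\end{document}
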